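\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\lip}{lip}
\newcommand{\Rm}{\mathbf{Rm}}
\newcommand{\Rc}{\mathbf{Rc}}
\newcommand{\Sc}{\mathbf{R}}
\newcommand{\dvol}{\mathrm{d}V}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Immortal Ricci flows without curvature bounds]{On the limits of immortal Ricci flows without curvature bounds}
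\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study late time slices of an immortal Ricci flow on a closed $m$-manifold, with no assumption on the curvature. We show: (1) slices of bounded diameter do not collapse, and sub-converge in the measured sense to a compact Ricci flat space with singularities of codimension at least four, which is an orbifold when $m=4$; (2) singularities do occur, since there is an immortal flow converging without rescaling to the flat orbifold $\mathbb{T}^4/\{\pm1\}$; (3) slices of diameter $o(t^{\frac12})$, which may collapse, sub-converge after normalization to a compact $\RCD(0,m)$ space.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a solution of the Ricci flow equation
\begin{align*}
\partial_tg(t)\ =\ -2\Rc_{g(t)}
\end{align*}
on a closed connected manifold $M$ of dimension $m\ge 3$. It is called \emph{immortal} if it exists for all $t\ge0$. Perelman's non-collapsing estimate \cite{Perelman} degenerates as $t\to\infty$, and detailed descriptions of the long-time limits have required low dimension \cite{Lott10,Bamler18,Lott26} or extra structure, such as homogeneity \cite{BL18} or a K\"ahler form \cite{LTZ26}. In general, Bamler \cite{Bam20c} has described the part of the flow that is non-collapsed at the scale $t^{\frac12}$. This article concerns the opposite situation, where the whole manifold is small at that scale.

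Our starting point is a theorem of Huang \cite[Theorem 1.1]{Huang19}: if the curvature and the diameter of an immortal flow are uniformly bounded, then every unbounded sequence of time slices sub-converges to a compact Riemannian orbifold, a priori of lower dimension. Under the same hypotheses, Hilaire \cite{Hilaire12} had shown that the Ricci tensor tends to zero. Both results rest on the theory of collapsing with bounded curvature.

We remove the curvature hypothesis, and ask for a diameter bound only on the slices under consideration. Each slice carries its normalized volume measure. We say that a sequence converges in the \emph{measured sense} if these measures converge weakly after isometric embeddings into a common space; see \S\ref{sec:rcd}. Our first result is the following

\begin{theorem}[Limits of slices with bounded diameter]\label{thm:main1}
Let $(M,g(t))$ be an $m$-dimensional immortal Ricci flow, and let $t_i\to\infty$ satisfy $\sup_i\diam(M,g(t_i))<\infty$.
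\begin{enumerate}
\item The number $V_\infty:=\liminf_{t\to\infty}|M|_{g(t)}$ is positive and finite, and $|M|_{g(t_i)}\to V_\infty$.
\item A subsequence of $\{(M,g(t_i))\}$ converges in the measured sense to a compact $\RCD(0,m)$ space $(X,d,V_\infty^{-1}\mathscr{H}^m)$. Outside a closed set of dimension at most $m-4$, the space $X$ is an $m$-dimensional Ricci flat manifold and the convergence is smooth.
\item If $m=4$, then $X$ is a Ricci flat orbifold with finitely many singular points.
\item If $\sup_i\int_M(\Sc_{g(t_i)})_+^p\,\dvol_{g(t_i)}<\infty$ for some $p>\frac{m-1}{2}$, then the convergence also holds in the Gromov--Hausdorff topology.
\end{enumerate}
\end{theorem}

If the curvature is uniformly bounded as in \cite{Huang19}, then (1), (2) and Hamilton's compactness theorem \cite{Hamilton95} show that $X$ is a smooth Ricci flat manifold diffeomorphic to $M$. So Theorem \ref{thm:main1} contains Huang's theorem. In dimension four, Gromov--Hausdorff convergence needs no curvature assumption either, once a sparse set of times is discarded:

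\begin{corollary}\label{cor:four}
Let $(M,g(t))$ be a four-dimensional immortal Ricci flow with uniformly bounded diameter. There is a set $B\subset[0,\infty)$, with $|B\cap[t,t+1]|\to0$ as $t\to\infty$, such that for any $t_i\to\infty$ outside $B$ the slices $(M,g(t_i))$ sub-converge in the Gromov--Hausdorff topology to a compact four-dimensional Ricci flat orbifold.
\end{corollary}

One might suspect that a diameter bound forces a curvature bound, so that the limits are always smooth. Our second result shows that this is false.

\begin{theorem}[A singular limit]\label{thm:main2}
There is an immortal Ricci flow on a closed simply connected four-manifold such that, as $t\to\infty$, the slices $(M,g(t))$ converge in the Gromov--Hausdorff topology to a flat orbifold $\mathbb{T}^4/\{\pm1\}$. Moreover, for some $c>0$,
\begin{align*}
\sup_M|\Rm_{g(t)}|\ =\ (c+o(1))\,t^{\frac12}\quad\text{and}\quad\sup_M|\Rc_{g(t)}|\ \to\ 0.
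\end{align*}
\end{theorem}

Taking products with flat tori, we see that the bound $m-4$ in Theorem \ref{thm:main1} is attained for every $m\ge4$. The example is an immortal counterpart of the ancient solution of Brendle and Kapouleas \cite{BK17}, and it uses their mechanism, the interaction of Eguchi--Hanson metrics of opposite orientations. They also announced, without proof, configurations in which a single Eguchi--Hanson metric shrinks to zero size. The immortal flows with orbifold limits constructed by Deruelle and Ozuch \cite{DO24} and by Lott \cite{Lott25} expand at the rate $t^{\frac12}$, and their rescaled limits are negative Einstein.

When the diameter grows, collapsing does occur. For instance, homogeneous flows on three-dimensional Heisenberg nilmanifolds have diameter of order $t^{\frac16}$, and their normalized slices approach flat $2$-tori. Our third result covers every growth rate below $t^{\frac12}$, uniformly among all flows.

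\begin{theorem}[Limits of slices with diameter $o(t^{\frac12})$]\label{thm:main3}
Let $(M_i,g_i(t))$ be $m$-dimensional immortal Ricci flows, and let $t_i>0$ be such that $D_i:=\diam(M_i,g_i(t_i))$ satisfies $D_i^2/t_i\to0$. Then a subsequence of $\{(M_i,D_i^{-2}g_i(t_i))\}$ converges in the measured sense to a compact $\RCD(0,m)$ space. If in addition
\begin{align*}
\sup_i\fint_{M_i}\big(D_i^2\,\Sc_{g_i(t_i)}\big)_+^p\,\dvol_{g_i(t_i)}\ <\ \infty\quad\text{for some }p>\tfrac{m-1}2,
\end{align*}
then the convergence also holds in the Gromov--Hausdorff topology.
\end{theorem}

The range is sharp. On a closed hyperbolic manifold the quotient $\diam^2/t$ has a positive limit, while the normalized slices are all the same space, which is not $\RCD(0,m)$.

Let us outline the proofs. Following Feldman, Ilmanen and Ni \cite{FIN05}, we fix a solution $u$ of the conjugate heat equation that exists for all time. In \S3 we show that $u\,\dvol$ is close to the normalized volume on any slice of diameter $o(t^{\frac12})$, and that such slices are precompact. The tensor $S=\Rc-\nabla^2\ln u$ is small, but only in $L^2$, so it gives no control on distances. The point of \S4 is that $L^2$ smallness suffices for \emph{bounded} solutions of the heat equation, whose gradients lie in $L^4$. This lets us recover the heat flow of the limit space by solving the conjugate heat equation backward and then the heat equation forward, and the $\RCD$ condition follows.

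In \S5 we prove Theorems \ref{thm:main1} and \ref{thm:main3} and Corollary \ref{cor:four}. The regularity statements in Theorem \ref{thm:main1} come from Bamler's structure theory; our task is to verify its hypotheses and to show that his limit carries the entire volume of the slices. Theorem \ref{thm:main2} is proved in \S6, independently of the rest. We do not prove uniqueness of the limit, nor unconditional Gromov--Hausdorff convergence along every sequence; see \S7.

\section{Background}

This section collects the facts we use about metric measure spaces, heat kernels and non-collapsed limits.

\subsection{Measured convergence and the RCD condition}\label{sec:rcd}
A sequence of metric spaces with probability measures $\mu_i$ converges in the measured sense to $(X,d,\mm)$ if all of them embed isometrically into a complete separable space $Z$, so that $\mu_i\to\mm$ weakly and $X=\operatorname{supp}\mm$. The limit is unique up to isomorphism. A sequence with bounded diameters sub-converges if, for every $\eps>0$, a number of $\eps$-balls independent of $i$ covers mass at least $1-\eps$; see \cite{GPW09,GMS15}. If $X$ is compact and, for every $\eps>0$, the $\eps$-balls have measure bounded below independently of $i$, then the convergence is also in the Gromov--Hausdorff topology.

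Let $|\nabla h|$ be the minimal weak upper gradient of $h\in W^{1,2}(X)$, and put $\cE(h)=\int|\nabla h|^2\,\dd\mm$. This energy is lower semi-continuous in $L^2$, and $|\nabla h|$ is at most the local Lipschitz constant $\lip h$. By \cite{AGS13}, for bounded $h\in W^{1,2}(X)$ there are uniformly bounded Lipschitz functions $\zeta_n$ on $Z$ such that
\begin{align}\label{eq:density}
\zeta_n\to h\quad\text{and}\quad\lip_a\zeta_n\to|\nabla h|\quad\text{in }L^2(\mm),
\end{align}
where $\lip_a\zeta(x)=\lim_{r\to0}\operatorname{Lip}(\zeta|_{B(x,r)})$. By \cite{AGS15,EKS15}, $(X,d,\mm)$ is an $\RCD(0,m)$ space if and only if:
\begin{enumerate}
\item[(R1)] $\cE$ is a quadratic form, whose generator we denote by $\Delta$;
\item[(R2)] every $h\in W^{1,2}(X)$ with $|\nabla h|\le1$ has a $1$-Lipschitz representative;
\item[(R3)] $|\nabla e^{\tau\Delta}h|^2+\frac{2\tau}{m}(\Delta e^{\tau\Delta}h)^2\le e^{\tau\Delta}|\nabla h|^2$ a.e., for all $h\in W^{1,2}(X)$ and $\tau>0$.
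\end{enumerate}
By truncation, it is enough to check these conditions on bounded functions. Such spaces satisfy the Bishop--Gromov inequality, so they are compact if bounded.

\subsection{Heat kernel estimates}
For $s<t$, let $P_{s,t}$ be the solution operator of $\partial_th=\Delta_{g(t)}h$ along a Ricci flow, and write $P_{s,t}h(x)=\int h\,\dd\nu_{x,t;s}$. A \emph{conjugate heat flow} is a family of probability measures with $\alpha_s=\int\nu_{x,t;s}\,\dd\alpha_t(x)$. The identity $(\partial_t-\Delta)|\nabla h|^2=-2|\nabla^2h|^2$ gives
\begin{align}\label{eq:gradient}
|\nabla P_{s,t}h|\ \le\ P_{s,t}|\nabla h|\quad\text{and}\quad2(t-s)|\nabla P_{s,t}h|^2\ \le\ \sup h^2.
\end{align}
We also need Bamler's concentration estimate \cite[Corollary 3.7]{Bam20a},
\begin{align}\label{eq:concentration}
\iint d_{g(s)}^2\,\dd\nu_{x,t;s}\,\dd\nu_{x,t;s}\ \le\ C(m)(t-s).
\end{align}

Write $\Ent(\alpha|\beta)=\int\ln\frac{\dd\alpha}{\dd\beta}\,\dd\alpha$. For any measurable set $A$,
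\begin{align}\label{eq:entropy_set}
\alpha(A)\ln\frac1{\beta(A)}\ \le\ \Ent(\alpha|\beta)+\ln2.
\end{align}
The next lemma is a form of F.-Y. Wang's Harnack inequalities \cite{Wang97,Wang10}; we recall the argument.

\begin{lemma}
Let $D(t)=\diam(M,g(t))$. For conjugate heat flows $\alpha,\beta$ on $[s,t]$ and $p>1$,
\begin{align}
\Ent(\alpha_s|\beta_s)\ &\le\ \frac{D(t)^2}{4(t-s)},\label{eq:logharnack}\\
\sup|P_{s,t}h|\ &\le\ \exp\Big(\frac{D(t)^2}{4(p-1)(t-s)}\Big)\|h\|_{L^p(\beta_s)}.\label{eq:harnack}
\end{align}
\end{lemma}

\begin{proof}
Let $h>0$ and $h_r=P_{s,r}h$. Let $\gamma:[s,t]\to M$ be a minimizing $g(t)$-geodesic from $x$ to $y$. By \eqref{eq:gradient}, with $a^2=P_{r,t}|\nabla\ln h_r|^2(\gamma(r))$,
\begin{align*}
\tfrac{\dd}{\dd r}\,P_{r,t}(\ln h_r)(\gamma(r))\ \ge\ a^2-a|\dot\gamma|\ \ge\ -\tfrac14|\dot\gamma|^2.
\end{align*}
Integrating, with $h=\dd\nu_{x,t;s}/\dd\nu_{y,t;s}$, gives \eqref{eq:logharnack} for two kernels. The general case follows from the joint convexity of $\Ent$. Similarly,
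\begin{align*}
\tfrac{\dd}{\dd r}\ln P_{r,t}(h_r^p)(\gamma(r))\ \le\ \max_a\big(-p(p-1)a^2+pa|\dot\gamma|\big)\ =\ \tfrac{p}{4(p-1)}|\dot\gamma|^2.
\end{align*}
This bounds $(P_{s,t}h(y))^p$ by a multiple of $P_{s,t}(h^p)(x)$. Integrating in $x$ against $\beta_t$ gives \eqref{eq:harnack}.
\end{proof}

\subsection{Functionals along an immortal flow}
For a conjugate heat flow $\alpha=w\,\dvol$, put
\begin{align*}
H(\alpha_s)=\int w\ln w\,\dvol,\qquad\cF(\alpha_s)=\int\big(|\nabla\ln w|^2+\Sc\big)w\,\dvol.
\end{align*}
By Perelman \cite{Perelman},
\begin{align}\label{eq:perelman}
H'=\cF,\qquad\cF'=2\int|\Rc-\nabla^2\ln w|^2\,\dd\alpha\ \ge\ \frac2m\cF^2.
\end{align}
Hence $\cF(\alpha_s)\le\frac{m}{2(t-s)}$ if $\alpha$ is defined up to time $t$. The pointed Nash entropy satisfies
\begin{align}\label{eq:nash}
\mathcal{N}_{x,t}(\tau)\ :=\ -H(\nu_{x,t;t-\tau})-\frac m2\ln(4\pi e\tau)\ \le\ 0.
\end{align}

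An immortal flow satisfies $\Sc\ge-\frac m{2t}$. It carries a smooth positive conjugate heat flow $\mu_t=e^{-f}\dvol$ defined for all $t\ge0$; see \cite{FIN05} or \cite[\S2.3]{Huang19}. We fix one and put $S=\Rc+\nabla^2f$. Then $-\frac m{2t}\le\cF(\mu_t)\le0$. Consequently $H(\mu_t)$ is non-increasing, $\min\Sc_{g(t)}\le0$, and
\begin{align}\label{eq:small}
\int|\nabla f|^2\,\dd\mu_t\ \le\ \frac m{2t},\qquad\int_t^\infty\!\!\int|S|^2\,\dd\mu_s\,\dd s\ \le\ \frac m{4t}.
\end{align}

\subsection{Non-collapsed static limits}
We use the following special case of Bamler's theory.

\begin{theorem}[Bamler]\label{thm:bamler}
Let $(M_i,g_i(s))$, $s\in[-2,1]$, be Ricci flows on closed $m$-manifolds. Let $x_i\in M_i$ and $\nu^i_s=\nu_{x_i,1;s}$. Suppose that $\mathcal{N}_{x_i,1}(2)$ is bounded below, that $\Sc_{g_i}\ge-o(1)$, and that $\int_{-2}^1\int|\Rc_{g_i}|^2\,\dd\nu^i_s\,\dd s\to0$. After passing to a subsequence, there is a complete metric space $Y$ with the following properties.
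\begin{enumerate}
\item $Y$ is the metric completion of an $m$-dimensional Ricci flat manifold $\mathcal R$, and $Y\setminus\mathcal R$ is closed and has dimension at most $m-4$. If $m=4$, then $Y$ is a Riemannian orbifold with isolated singularities.
\item For $s\in\{-1,0\}$ there are embeddings $\psi_{i,s}$ of an exhaustion of $\mathcal R$ into $M_i$. Under them, $g_i(s)$ converges smoothly to the metric of $\mathcal R$, and the density of $\nu^i_s$ converges smoothly to a probability density on $\mathcal R$.
\item The spaces $(M_i,g_i(0))$ and $Y$ embed isometrically into a common space, in which $\psi_{i,0}$ converges to the identity uniformly on compact subsets of $\mathcal R$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are contained in \cite[Theorems 2.4, 2.5, 2.16 and 2.46]{Bam20c}. The limit flow is static, hence continuous at $s=0$, and (3) follows from \cite[Theorems 7.6 and 9.31]{Bam23}.

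We also use the integral curvature bound \cite[Theorem 2.28]{Bam20c} in the following form. If $D(s)\le1$ for $s\in[t-8,t]$, and $\mathcal N_{x,t}(4)\ge-\Lambda$ for some $x$, then for $1\le p<2$,
\begin{align}\label{eq:Lp}
\int_{t-1}^t\!\int_M|\Rm|^p\,\dvol\,\dd s\ \le\ C(m,p,\Lambda).
\end{align}
Indeed, the diameter bound places $M\times[t-1,t]$ inside the $P^*$-parabolic ball of radius $2$ around $(x,t)$.

\subsection*{Notational conventions}
We write $V(t)=|M|_{g(t)}$. Constants $C,c>0$ are independent of $i$ (in \S6, of $\eps$) and may change from line to line. Subsequences are not relabelled. A \emph{normalized sequence} is a sequence of Ricci flows $(M_i,g_i(s))$, $s\in[-T_i,\infty)$, with
\begin{align*}
T_i\to\infty\quad\text{and}\quad\diam(M_i,g_i(0))\le1.
\end{align*}
Theorems \ref{thm:main1} and \ref{thm:main3} reduce to this setting by rescaling and shifting time. We often omit the index $i$.

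\section{Entropy, volume and compactness of the time slices}

In this section we extract a measured limit of the time zero slices of a normalized sequence, and we give a criterion for Gromov--Hausdorff convergence. Both come from the following comparison between entropy and volume.

\begin{lemma}\label{lem:entropy}
Let $0<s<t$, and let $\alpha$ be a conjugate heat flow on $[s,t]$ along a Ricci flow starting at time $0$. Then
\begin{align}\label{eq:star}
H(\alpha_s)+\ln V(t)\ \le\ \frac{D(t)^2}{4(t-s)}+\frac m2\ln\frac ts.
\end{align}
\end{lemma}

\begin{proof}
Let $\beta=v\,\dvol$ be the conjugate heat flow with $v(t)=V(t)^{-1}$. Since $-\partial_sv=\Delta v-\Sc v\le\Delta v+\frac m{2s}v$, the maximum principle gives
\begin{align}\label{eq:v}
v(s)\ \le\ (t/s)^{\frac m2}\,V(t)^{-1}.
\end{align}
Now $H(\alpha_s)=\Ent(\alpha_s|\beta_s)+\int\ln v\,\dd\alpha_s$, and \eqref{eq:logharnack} applies.
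\end{proof}

\begin{corollary}\label{cor:volume}
For a normalized sequence, $0\le H(\mu_0)+\ln V(0)\to0$. In particular, the total variation distance between $\mu_0$ and the normalized volume measure tends to zero. Moreover, $V(0)\le C(m)$ for large $i$.
\end{corollary}

\begin{proof}
The quantity $H(\mu_0)+\ln V(0)$ is the entropy of $\mu_0$ relative to the normalized volume, so it is non-negative. Since $H(\mu_0)\le H(\mu_{-\sqrt{T}})$, Lemma \ref{lem:entropy} bounds it by $\frac14T^{-\frac12}-\frac m2\ln(1-T^{-\frac12})$. Pinsker's inequality gives the second assertion. For the last one, apply Lemma \ref{lem:entropy} to $\nu_{x,0;-1}$ and use \eqref{eq:nash}.
\end{proof}

\begin{proposition}[Precompactness]\label{prop:compact}
For a normalized sequence, the spaces $(M_i,g_i(0),\mu_0)$ sub-converge in the measured sense.
\end{proposition}

\begin{proof}
Fix $\eps>0$. By \eqref{eq:concentration} there is $\delta=\delta(m,\eps)\in(0,1)$ such that, for every $x$, some $g(0)$-ball $B_x$ of radius $\eps/2$ has $\nu_{x,\delta;0}(B_x)\ge1-\eps/2$. For $s\in[-1,0]$ consider
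\begin{align*}
I(s)\ :=\ \int\Ent(\nu_{x,\delta;s}|\mu_s)\,\dd\mu_\delta(x)\ =\ \int H(\nu_{x,\delta;s})\,\dd\mu_\delta(x)-H(\mu_s).
\end{align*}
By \eqref{eq:logharnack} on $[-1,0]$ we have $I(-1)\le\frac14$. By \eqref{eq:perelman} we have $I'\le\frac m{2(\delta-s)}+\frac m{2(T+s)}$. Hence $I(0)\le C(m,\eps)$.

For $a\in(0,1)$ let $A=\{y:\mu_0(B(y,\eps))<a\}$. Then $\mu_0(A\cap B_x)\le a$ for every $x$, so \eqref{eq:entropy_set} gives
\begin{align*}
\mu_0(A)\ =\ \int\nu_{x,\delta;0}(A)\,\dd\mu_\delta(x)\ \le\ \frac\eps2+\frac{I(0)+\ln2}{\ln(1/a)}\ \le\ \eps
\end{align*}
for a suitable $a=a(m,\eps)$. The complement of $A$ is covered by at most $1/a$ balls of radius $2\eps$.
\end{proof}

The next argument follows Perelman \cite{Perelman} and Topping \cite{Topping05}. Compare also the Sobolev inequality of Chan, Ma and Zhang \cite{CMZ23}.

\begin{proposition}[Volume of balls]\label{prop:balls}
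Suppose that a normalized sequence satisfies $\fint\Sc_+^p\,\dvol\le C$ at time $0$ for some $p>\frac{m-1}2$. Then for each $\eps>0$, the $\eps$-balls at time $0$ have normalized volume bounded below independently of $i$.
\end{proposition}

\begin{proof}
Let $\alpha$ be a conjugate heat flow on $[-1,0]$ and put $F=\max\{\cF(\alpha_0),0\}$. By \eqref{eq:perelman}, $\cF(\alpha_s)\le F/(1+\frac2mF|s|)$. Integrating and using Lemma \ref{lem:entropy}, we obtain for large $i$
\begin{align*}
H(\alpha_0)+\ln V(0)\ \le\ 1+\frac m2\ln\Big(1+\frac2mF\Big).
\end{align*}
Write $\theta_y(\rho)=|B(y,\rho)|/V(0)$. Take $\alpha_0$ proportional to $\varphi^2\dvol$, where $\varphi$ is a standard cutoff function of $B(y,\rho)$ equal to $1$ on $B(y,\rho/2)$. If $\rho\le1$ and $\theta_y(\rho)\le2^m\theta_y(\rho/2)$, we get
\begin{align}\label{eq:theta}
\theta_y(\rho)^{-\frac2m}\ \le\ C(m)\Big(\rho^{-2}+\fint_{B(y,\rho)}\Sc_+\Big).
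\end{align}

Fix $\kappa=\kappa(m)>0$ small. As $V(0)\le C(m)$, we have $\theta_y(\rho)\ge\kappa\rho^m$ for each $y$ and all sufficiently small $\rho$. Suppose now that $\theta_{x_i}(2\eps)\to0$, with $\eps\le1$. For large $i$ there is a minimizing segment of length $\eps$ starting at $x_i$, and each of its points $y$ has $\theta_y(\eps)<\kappa\eps^m$. Repeated halving gives $\rho=\rho(y)\le\eps$ with
\begin{align*}
\theta_y(\rho)<\kappa\rho^m\quad\text{and}\quad\theta_y(\rho/2)\ge\kappa(\rho/2)^m.
\end{align*}
For this radius \eqref{eq:theta} holds, and the term $\rho^{-2}$ can be absorbed. By Jensen's inequality,
\begin{align*}
V(0)^{-1}\int_{B(y,\rho)}\Sc_+^{\frac{m-1}2}\ \ge\ c\,\theta_y(\rho)^{\frac1m}\ \ge\ c\rho.
\end{align*}
By Vitali's lemma, a disjoint family of these balls has total radius at least $\eps/10$. Thus $V(0)^{-1}\int_{B(x_i,2\eps)}\Sc_+^{(m-1)/2}\ge c\eps$. This contradicts H\"older's inequality, since $\theta_{x_i}(2\eps)\to0$.
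\end{proof}

\section{Collapsing and convergence of the heat flow}

The purpose of this section is to prove the following

\begin{theorem}\label{thm:rcd}
Every limit $(X,d,\mm)$ in Proposition \ref{prop:compact} is an $\RCD(0,m)$ space.
\end{theorem}

Pull the flows back by the diffeomorphisms generated by $-\nabla f$ that equal the identity at time $0$. Then $\mu=\mu_s$ is independent of $s$, and $\partial_sg=-2S$. The operators $P_{s,t}$ now solve the \emph{forward} equation $\partial_sh=Lh$, where $L=\Delta-\la\nabla f,\nabla\cdot\ra$. Their adjoints $P^*_{s,t}$ in $L^2(\mu)$ solve the \emph{backward} equation $\partial_sh=-Lh$. Both preserve positivity, constants and $\mu$. By Bochner's formula,
\begin{align}
(\partial_s-L)|\nabla h|^2\ &=\ -2|\nabla^2h|^2&&\text{(forward)},\label{eq:forward}\\
(-\partial_s-L)|\nabla h|^2\ &=\ -2|\nabla^2h|^2-4S(\nabla h,\nabla h)&&\text{(backward)}.\label{eq:backward}
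\end{align}
All integrals and norms in this section are with respect to $\mu$ or $\mm$. We write $E_s(h,\eta)=\int\la\nabla h,\nabla\eta\ra_{g(s)}$, $E_s(h)=E_s(h,h)$ and $E=E_0$. By \eqref{eq:small}, on any fixed time interval
\begin{align}\label{eq:small2}
\int\|S\|_2^2\,\dd s\ \to\ 0\quad\text{and}\quad\sup_s\|\nabla f\|_2\ \to\ 0.
\end{align}

\subsection{Going backward and then forward}
Fix $\tau=2\delta>0$, and put
\begin{align*}
P=P_{-\delta,0},\qquad Q_\tau=PP^*.
\end{align*}
For a function $h$ at time $0$ and $s\in[-\delta,0]$, put $h^-_s=P^*_{s,0}h$ and $h^+_s=P_{-\delta,s}h^-_{-\delta}$. Thus $h^-_0=h$ and $h^+_0=Q_\tau h$. A sequence $h=h_i\in C^\infty(M_i)$ is called \emph{admissible} if $\sup|h|+E(h)$ is bounded.

\begin{lemma}\label{lem:energy}
If $h$ is admissible, then $E_s(h^\pm_s)\le E(h)+o(1)$ uniformly in $s$, and
\begin{align*}
\int_{-\delta}^0\|\nabla h^\pm_s\|_4^4\,\dd s\ \le\ C.
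\end{align*}
\end{lemma}

\begin{proof}
Let $k$ be a function with $|k|\le A$ on some slice. Put $q=\|\nabla k\|_4^2$, $a=\|\nabla^2k\|_2$ and $\sigma=\|S\|_2$. Integration by parts and Bochner's formula give
\begin{align*}
q^2&=-\int k\big(|\nabla k|^2Lk+2\nabla^2k(\nabla k,\nabla k)\big)\le Aq\,(\|Lk\|_2+2a),\\
\|Lk\|_2^2&=a^2+\int S(\nabla k,\nabla k)\le a^2+\sigma q.
\end{align*}
Hence $q\le3Aa+A\sqrt{\sigma q}$, and so
\begin{align}\label{eq:GN}
q\ \le\ 6Aa+A^2\sigma.
\end{align}
For $k=h^-_s$, integrating \eqref{eq:backward} gives
\begin{align*}
-\tfrac{\dd}{\dd s}E_s(h^-_s)\ \le\ -2a^2+4\sigma q\ \le\ -a^2+148A^2\sigma^2.
\end{align*}
For $k=h^+_s$, \eqref{eq:forward} gives $\frac{\dd}{\dd s}E_s(h^+_s)=-2a^2$. By \eqref{eq:small2} we obtain the energy bounds, and a bound for $\int a^2\,\dd s$ in both cases. Then \eqref{eq:GN} finishes the proof.
\end{proof}

Consequently, if $h$ and $\eta$ are admissible, then for any choice of signs
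\begin{align}\label{eq:error}
\int_{-\delta}^0\!\int|S|\,|\nabla h^\pm|\,|\nabla\eta^\pm|\,\dd\mu\,\dd s\ \to\ 0.
\end{align}

\begin{lemma}\label{lem:Q}
Let $h,\eta$ be admissible, and put $b_\tau=E_{-\delta}(P^*\eta,P^*h)$.
\begin{enumerate}
\item $Q_\tau h$ is admissible and uniformly Lipschitz, and $\|Q_\tau h-h\|_2^2\le\tau E(h)+o(1)$.
\item $|\nabla P^*h|^2\le P^*|\nabla h|^2+e$, where $e\ge0$ and $\|e\|_1\to0$.
\item $\frac{\dd}{\dd\tau}\la\eta,Q_\tau h\ra=-b_\tau$, and $E_s(\eta^\mp_s,h^\pm_s)=b_\tau+o(1)$ uniformly in $s$. In particular, both $E(\eta,Q_\tau h)$ and $E(Q_\tau\eta,h)$ equal $b_\tau+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Lipschitz bound is \eqref{eq:gradient}. Since $0\le Q_\tau\le1$ as an operator,
\begin{align*}
\|Q_\tau h-h\|_2^2\ \le\ \|h\|_2^2-\|P^*h\|_2^2\ =\ 2\int_{-\delta}^0E_s(h^-_s)\,\dd s,
\end{align*}
which proves (1). Part (2) follows from \eqref{eq:backward}, Duhamel's formula and \eqref{eq:error}. The first identity in (3) follows by differentiating $\la\eta^-_s,h^-_s\ra$ at $s=-\tau/2$. Finally, the terms containing $L$ cancel in
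\begin{align*}
\tfrac{\dd}{\dd s}E_s(\eta^\mp_s,h^\pm_s)\ =\ 2\int S(\nabla\eta^\mp_s,\nabla h^\pm_s),
\end{align*}
and \eqref{eq:error} applies.
\end{proof}

We also note that
\begin{align}\label{eq:equi}
\|k_i\|_2\le C\quad\Longrightarrow\quad\{Pk_i\}\text{ is uniformly bounded and equicontinuous.}
\end{align}
To see this, truncate $k_i$ at height $\Lambda$. By \eqref{eq:gradient}, $P$ maps the truncation to a $C\Lambda$-Lipschitz function. The remainder has $L^{3/2}$ norm at most $C\Lambda^{-1/3}$, so by \eqref{eq:harnack} its image is bounded by $C\Lambda^{-1/3}$.

\subsection{Convergence of the energies}
Realize the convergence in a space $Z$ as in \S\ref{sec:rcd}. For $h_i\in L^2(\mu_i)$ and $h\in L^2(\mm)$, write $h_i\to h$ if
\begin{align*}
\lim_{n\to\infty}\limsup_{i\to\infty}\|h_i-\zeta_n\|_{L^2(\mu_i)}\ =\ 0
\end{align*}
for bounded Lipschitz functions $\zeta_n$ on $Z$ that tend to $h$ in $L^2(\mm)$. Inner products pass to such limits, and so do products with uniformly bounded convergent sequences. A bounded equicontinuous sequence extends to such a sequence on $Z$. It then sub-converges uniformly on compact sets, hence in the above sense. By Lemma \ref{lem:Q}(1) and a diagonal argument, every admissible sequence sub-converges.

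The next lemma is a form of Mosco convergence; compare \cite{GMS15}.

\begin{lemma}\label{lem:mosco}
\begin{enumerate}
\item For bounded $h\in W^{1,2}(X)$ there are an admissible sequence $h_i\to h$ and functions $G_i\ge|\nabla h_i|$ with $G_i\to|\nabla h|$.
\item If $h_i\to h$ is admissible, then $h\in W^{1,2}(X)$ and $\cE(h)\le\liminf E(h_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\zeta_n$ as in \eqref{eq:density}. The function $\lip_a\zeta_n$ is bounded and upper semi-continuous, so it is a decreasing limit of bounded Lipschitz functions on $Z$. Each of these dominates the gradient of $\zeta_n|_{M_i}$. Smooth these restrictions and take a diagonal sequence.

(2) We may assume that $E(h_i)$ converges. By \eqref{eq:gradient}, $|\nabla Q_\tau h_i|\le G_i:=P|\nabla P^*h_i|$. By Lemma \ref{lem:energy}, $\|G_i\|_2^2\le E(h_i)+o(1)$. Using \eqref{eq:equi}, pass to continuous limits $Q_\tau h_i\to k_\tau$ and $G_i\to G$. Integrating the gradient bound along minimizing geodesics of $M_i$ gives $\lip k_\tau\le G$ on $X$. Therefore $\cE(k_\tau)\le\lim E(h_i)$. Since $\|k_\tau-h\|_2^2\le C\tau$, we conclude by letting $\tau\to0$.
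\end{proof}

By this lemma, the parallelogram identity for $E$ gives $\cE(h+\eta)+\cE(h-\eta)\le2\cE(h)+2\cE(\eta)$. Replacing $(h,\eta)$ by $(h+\eta,h-\eta)$ gives the opposite inequality. This proves (R1).

Say that an admissible sequence $h_i\to h$ converges \emph{in energy} if $E(h_i)\to\cE(h)$. The sequences in Lemma \ref{lem:mosco}(1) do so. Convergence in energy implies
\begin{align}\label{eq:strong}
E(h_i,\eta_i)\to\cE(h,\eta)\ \text{ for all admissible }\eta_i\to\eta,\quad\text{and}\quad|\nabla h_i|\to|\nabla h|.
\end{align}
For the first assertion, apply Lemma \ref{lem:mosco}(2) to $h_i+a\eta_i$ and let $a\to0^\pm$. The second holds for a sequence $h_i'$ from Lemma \ref{lem:mosco}(1), because $(G_i-|\nabla h_i'|)^2\le G_i^2-|\nabla h_i'|^2$. It then holds in general, since the first assertion gives $E(h_i-h_i')\to0$.

\begin{proposition}\label{prop:heat}
If $h_i\to h$ is admissible, then $Q_\tau h_i\to e^{\tau\Delta}h$. If $h_i$ converges in energy, so does $Q_\tau h_i$.
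\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:Q}(3) with $\eta=Q_\tau h_i-Q_{\tau'}h_i$. It shows that $\|Q_\tau h_i-Q_{\tau'}h_i\|_2^2\le C|\tau-\tau'|$ on bounded intervals. So along a subsequence, $Q_\tau h_i\to k_\tau$ for all $\tau$, where $k_\tau$ is continuous in $L^2$ and bounded in $W^{1,2}$. Given a bounded $\eta\in W^{1,2}(X)$, choose $\eta_i\to\eta$ in energy. By Lemma \ref{lem:Q}(3), \eqref{eq:strong} and dominated convergence,
\begin{align*}
\la\eta,k_\tau-h\ra\ =\ -\int_0^\tau\cE(\eta,k_r)\,\dd r.
\end{align*}
Hence $k_\tau=e^{\tau\Delta}h$, independently of the subsequence. If $h_i$ converges in energy, then
\begin{align*}
E(Q_\tau h_i)\ =\ E(Q_\tau Q_\tau h_i,h_i)+o(1)\ \to\ \cE(e^{2\tau\Delta}h,h)\ =\ \cE(e^{\tau\Delta}h).
\end{align*}
\end{proof}

\subsection{The curvature-dimension condition}
\begin{proof}[Proof of Theorem \ref{thm:rcd}]
Let $h\in W^{1,2}(X)$ be bounded, and let $h_i\to h$ in energy.

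Suppose first that $|\nabla h|\le1$. By \eqref{eq:strong}, $\|(|\nabla h_i|^2-1)_+\|_1\to0$. By Lemma \ref{lem:Q}(2), $|\nabla P^*h_i|\le1+e_i$ with $\|e_i\|_2\to0$. Then \eqref{eq:gradient} and \eqref{eq:harnack} give
\begin{align*}
\sup|\nabla Q_\tau h_i|\ \le\ 1+C\|e_i\|_2\ \to\ 1.
\end{align*}
So $e^{\tau\Delta}h$ has a $1$-Lipschitz representative. Letting $\tau\to0$ proves (R2).

For (R3), take bounded Lipschitz functions $\varphi\ge0$ and $\psi$ on $Z$. Denote by the same letters smooth, uniformly Lipschitz approximations on $M_i$, with $\varphi\ge0$. Omitting the index $i$, we obtain from \eqref{eq:forward}, \eqref{eq:backward} and \eqref{eq:error}
\begin{align}\label{eq:duhamel}
\int\varphi\big(Q_\tau|\nabla h|^2-|\nabla Q_\tau h|^2\big)
\ =\ 2\int_{-\delta}^0\!\int\big(\varphi^+_s|\nabla^2h^-_s|^2+\varphi^-_s|\nabla^2h^+_s|^2\big)\,\dd\mu\,\dd s+o(1).
\end{align}
Put $\eta=\varphi\psi$ and $\omega=\varphi\psi^2$. For every real $a$ we have $\varphi a^2-2\eta a+\omega\ge0$, and therefore $\varphi^\pm a^2-2\eta^\pm a+\omega^\pm\ge0$ pointwise. At each point take $a=\Delta h^\mp=Lh^\mp+\la\nabla f,\nabla h^\mp\ra$, so that $a^2\le m|\nabla^2h^\mp|^2$. With \eqref{eq:small2} and Lemma \ref{lem:Q}(3) we find, uniformly in $s$,
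\begin{align*}
m\int\varphi_s^\pm|\nabla^2h_s^\mp|^2\ \ge\ -2E_s(\eta_s^\pm,h_s^\mp)-\int\omega-o(1)\ =\ -2E(\eta,Q_\tau h)-\int\omega-o(1).
\end{align*}
Insert this into \eqref{eq:duhamel}, and write $\int\varphi\,Q_\tau|\nabla h|^2=\int(Q_\tau\varphi)|\nabla h|^2$. Proposition \ref{prop:heat} and \eqref{eq:strong} allow us to pass to the limit:
\begin{align*}
\int_X\varphi\big(e^{\tau\Delta}|\nabla h|^2-|\nabla e^{\tau\Delta}h|^2\big)\ \ge\ \frac{2\tau}m\int_X\varphi\big(2\psi\,\Delta e^{\tau\Delta}h-\psi^2\big).
\end{align*}
Letting $\psi\to\Delta e^{\tau\Delta}h$ in $L^2(\mm)$ proves (R3).
\end{proof}

\section{Limits of immortal Ricci flows with controlled diameter}

We now prove the convergence results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main3}]
The flows $D_i^{-2}g_i(t_i+D_i^2s)$ form a normalized sequence, with $T_i=t_i/D_i^2$. By Proposition \ref{prop:compact} and Theorem \ref{thm:rcd}, their time zero slices, equipped with $\mu_0$, sub-converge to a bounded, hence compact, $\RCD(0,m)$ space. By Corollary \ref{cor:volume}, the normalized volume measures have the same limit. The last assertion follows from Proposition \ref{prop:balls}.
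\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Rescale once, so that $D(t_i)\le1$. Then the flows $g_i(s)=g(t_i+s)$ form a normalized sequence.

Jensen's inequality gives $V(t)\ge e^{-H(\mu_t)}$ for all $t$, and the right-hand side is positive and non-decreasing. By Corollary \ref{cor:volume}, $V(t_i)$ is bounded and $V(t_i)e^{H(\mu_{t_i})}\to1$. Hence
\begin{align*}
\lim_{i\to\infty}V(t_i)\ =\ \lim_{t\to\infty}e^{-H(\mu_t)}\ =\ \liminf_{t\to\infty}V(t)\ \in\ (0,\infty).
\end{align*}
This proves (1). As in the previous proof, a subsequence converges in the measured sense to a compact $\RCD(0,m)$ space $X$, and (4) follows from Proposition \ref{prop:balls}.

To identify $X$, choose $x_i$ with $\Sc_{g_i(1)}(x_i)\le0$, and let $\nu^i_s=\nu_{x_i,1;s}$ for the flow $g_i$. Since $(\partial_s-\Delta)\Sc=2|\Rc|^2$,
\begin{align*}
2\int_{-2}^1\!\int|\Rc|^2\,\dd\nu^i_s\,\dd s\ =\ \Sc_{g_i(1)}(x_i)-\int\Sc\,\dd\nu^i_{-2}\ \le\ \frac m{2(t_i-2)}\ \to\ 0.
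\end{align*}
Lemma \ref{lem:entropy}, applied to $\nu^i$ on $[-1,0]$, gives $\mathcal N_{x_i,1}(2)\ge\ln V(t_i)-C\ge-C$. So Theorem \ref{thm:bamler} provides a space $Y\supset\mathcal R$ and embeddings $\psi_{i,s}$.

We claim that $|\mathcal R|=V_\infty$. Smooth convergence at time $0$ gives $|\mathcal R|\le V_\infty$. Conversely, let $\beta^i$ be the conjugate heat flow that equals the normalized volume at time $0$. By \eqref{eq:logharnack}, $\Ent(\beta^i_{-1}|\nu^i_{-1})\le\frac14$. Given $\eps\in(0,1)$, choose a compact domain $K\subset\mathcal R$ with $\nu^i_{-1}(\psi_{i,-1}(K))>1-\eps$ for large $i$. Then \eqref{eq:entropy_set} and \eqref{eq:v} give
\begin{align*}
1-\frac1{\ln(1/\eps)}\ \le\ \beta^i_{-1}(\psi_{i,-1}(K))\ \le\ (1+o(1))\frac{|K|}{V_\infty}.
\end{align*}
Letting $i\to\infty$ and then $\eps\to0$ proves the claim.

Thus, for $K$ large, the sets $\psi_{i,0}(K)$ carry all but an arbitrarily small part of the volume of $(M,g(t_i))$. By Theorem \ref{thm:bamler}(2) and (3), the normalized volume measures converge weakly to $V_\infty^{-1}\dvol_{\mathcal R}=V_\infty^{-1}\mathscr H^m$, which has full support in $Y$. By uniqueness of measured limits, $X=Y$. This proves (2) and (3).
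\end{proof}

\begin{remark}\label{rmk:FIN}
The bound $V(t)\ge e^{-H(\mu_0)}$ holds along every immortal flow. It already confirms the expectation, attributed to Bamler and Naber in \cite{Huang19}, that flows with bounded curvature and diameter do not collapse. This bound is an immediate consequence of the formulas in \cite{FIN05}, and no novelty is claimed for it.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:four}]
Rescale so that $D(t)\le1$ for all $t$. Lemma \ref{lem:entropy} and Remark \ref{rmk:FIN} bound $\mathcal N_{x,t}(4)$ from below for large $t$. By \eqref{eq:Lp}, the function $\Phi(t)=\int_M|\Rm|^{7/4}\,\dvol_{g(t)}$ therefore has uniformly bounded integrals over unit intervals.

Since $\frac74>\frac32$, Theorem \ref{thm:main1}(4) applies to any sequence of times along which $\Phi$ is bounded. By the Bishop--Gromov inequality, balls of radius $r\le1$ in the limits have measure at least $r^4$. Arguing by contradiction, we find times $\tau_j\nearrow\infty$ with the following property. If $t\ge\tau_j$ and $\Phi(t)\le j$, then for $k=1,\dots,j$ every ball of radius $1/k$ at time $t$ has normalized volume at least $(2k)^{-4}$. Put
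\begin{align*}
B\ =\ \bigcup_j\,\{t\in[\tau_j,\tau_{j+1}):\ \Phi(t)>j\}.
\end{align*}
Then $|B\cap[t,t+1]|\le C/j$ for $t\ge\tau_j$. Outside $B$, the lower bounds on the volume of balls upgrade the convergence in Theorem \ref{thm:main1} to Gromov--Hausdorff convergence.
\end{proof}

\section{An immortal Ricci flow with a singular limit}

In this section we prove Theorem \ref{thm:main2}. As in \cite{BK17}, we glue sixteen Eguchi--Hanson metrics, eight of each orientation, into a flat orbifold. We place them on the body-centered cubic lattice, which reverses the sign of the interaction found there. The flow is then controlled by an $L^2$ iteration.

\subsection{The approximate solutions}
Write $x=(z,w)\in\mathbb C^2$ and $r=|x|$, and let $g_0$ be the Euclidean metric. Consider the complex structures $J_\pm(z,w)=(iz,\pm iw)$. For $J=J_\pm$, let $\Pi=r^{-2}(x\otimes x+Jx\otimes Jx)$. The Eguchi--Hanson metric
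\begin{align*}
e_\eps\ =\ (1+\eps^4r^{-4})^{-\frac12}\,\Pi+(1+\eps^4r^{-4})^{\frac12}(g_0-\Pi)
\end{align*}
extends to a hyperk\"ahler metric on the blow-up of $\mathbb C^2/\{\pm1\}$ at the origin. For $r\ge\eps$,
\begin{align*}
e_\eps=g_0+\eps^4T+O(\eps^8r^{-8}),\qquad T=\frac{g_0-2\Pi}{2r^4}=-\frac18D_J(r^{-2}),
\end{align*}
where $D_J\phi=\nabla^2\phi+\nabla^2\phi(J\cdot,J\cdot)$. On $e_1$, the tensor $\mathbf o=\eps\partial_\eps e_\eps|_{\eps=1}$ is trace-free, divergence-free, and annihilated by the Lichnerowicz Laplacian $\Delta_L$; see \cite[Proposition 2.1]{BK17}. The volume form of $e_1$ is Euclidean and $|\mathbf o|^2=16(1+r^4)^{-2}$. Hence
\begin{align*}
\|\mathbf o\|_{L^2}^2=4\pi^2\quad\text{and}\quad\mathbf o=4T+O(r^{-8}).
\end{align*}

Let $\mathbf c=(\frac12,\frac12,\frac12,\frac12)$, $\Lambda_+=\mathbb Z^4$, $\Lambda_-=\mathbb Z^4+\mathbf c$ and $\Lambda=\Lambda_+\cup\Lambda_-$. The flat orbifold $\mathcal O=(\mathbb R^4/2\Lambda)/\{\pm1\}$ has sixteen singular points. Blow up those coming from $\Lambda_\pm$ with respect to $J_\pm$. The result is a closed manifold $M$, which is simply connected by van Kampen's theorem.

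The translations by $\mathbb Z^4$ and the maps
\begin{align*}
(z,w)\mapsto(iz,w),\qquad(z,w)\mapsto(w,z),\qquad(z,w)\mapsto(z,\bar w)+\mathbf c
\end{align*}
preserve $\Lambda$ and, up to sign, the assignment of complex structures. They generate a finite group $G$ acting on $\mathcal O$ and on $M$, transitively on the singular points. The first two maps generate a group that acts irreducibly on $\mathbb R^4$. So its invariant symmetric $2$-tensors are the multiples of $g_0$.

Let $p_t$ be the heat kernel of $\mathbb C/\mathbb Z[i]$ based at $0$, and put
\begin{align*}
\Gamma(z,w)=4\pi^2\int_0^\infty\big(p_t(z)p_t(w)-1\big)\,\dd t.
\end{align*}
Then $\Gamma-r^{-2}$ is smooth near $0$, and $\Delta\Gamma=4\pi^2$ away from $\mathbb Z^4$. The tensor
\begin{align*}
\Theta\ =\ -\frac18\Big(D_{J_+}\Gamma+D_{J_-}\Gamma(\cdot-\mathbf c)\Big)+\frac{\pi^2}2g_0
\end{align*}
is $G$-invariant. Away from $\Lambda$ it is harmonic, trace-free and divergence-free. Near $0$ we take $J=J_+$ and write $\Theta=T+k$. The tensor $k$ is smooth and even, and $k(0)=0$ because $k(0)$ is invariant and trace-free. Thus $k=k_2+O(r^4)$, with $k_2$ homogeneous quadratic.

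Fix a cutoff function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\eps$, define a $G$-invariant metric $\gamma_\eps$ on $M$ by
\begin{align*}
\gamma_\eps\ =\ \chi(8r)\,e_\eps+(1-\chi(8r))(g_0+\eps^4T)+(1-\chi(r/\eps))\,\eps^4k\qquad\text{on }\{r\le\tfrac14\},
\end{align*}
by symmetry near the other singular points, and by $g_0+\eps^4\Theta$ elsewhere. Put $\mathbf o_\eps=\eps\partial_\eps\gamma_\eps$. From now on, $r$ is the Euclidean distance to $\Lambda$ and $\rho=\eps+r$. The notation $A=O(\eps^a\rho^b)$ includes the bounds $|\nabla^jA|\le C_j\eps^a\rho^{b-j}$. We have
\begin{gather}\label{eq:approx}
\begin{gathered}
\Rm_{\gamma_\eps}=O(\eps^4\rho^{-6}),\qquad\Rc_{\gamma_\eps}=O(\eps^8\rho^{-4}),\\
\mathbf o_\eps,\ \eps\partial_\eps\mathbf o_\eps=O(\eps^4\rho^{-4}),\qquad|\Delta_L\mathbf o_\eps|\le C\eps^4.
\end{gathered}
\end{gather}
Indeed, for $r\le\frac18$ both $\gamma_\eps-e_\eps$ and $\mathbf o_\eps-\eps\partial_\eps e_\eps$ are $O(\eps^4\rho^2)$, while for $r\ge\frac18$ we have $\gamma_\eps=g_0+\eps^4\Theta+O(\eps^8)$. This gives everything except the Ricci bound for $r\ge2\eps$. That bound holds because $k$ and $\Theta$ solve the linearized Ricci equation of $g_0$, and $e_\eps-g_0=O(\eps^4r^{-4})$.

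Below, $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2(\gamma_\eps)$. Let $\pi_\eps$ be the orthogonal projection onto the span of $\gamma_\eps$ and $\mathbf o_\eps$. We have $\|\mathbf o_\eps\|^2=(64\pi^2+o(1))\eps^4$ and $|\la\mathbf o_\eps,\gamma_\eps\ra|\le C\eps^4|\ln\eps|$. Since $\Delta_L$ is self-adjoint and $\Delta_L\gamma_\eps=0$, we obtain the operator norm bounds
\begin{align}\label{eq:projection}
\|\Delta_L\pi_\eps\|\ =\ \|\pi_\eps\Delta_L\|\ \le\ C\eps^2.
\end{align}

\subsection{The obstruction and the spectral gap}
The following computation parallels \cite[\S4]{BK17}, but its outcome has the opposite sign.

\begin{lemma}\label{lem:obstruction}
As $\eps\to0$, we have $-2\la\Rc_{\gamma_\eps},\mathbf o_\eps\ra/\|\mathbf o_\eps\|^2=-(\kappa+o(1))\eps^4$, where
\begin{align*}
\kappa\ =\ \frac{\pi^2}2\int_0^\infty\Big(\partial_tp_t\big(\tfrac{1+i}2\big)\Big)^2\dd t\ >\ 0.
\end{align*}
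\end{lemma}

\begin{proof}
After rescaling near a singular point, $\eps^{-2}\gamma_\eps=e_1+\eps^6h+O(\eps^8)$ on compact sets, where $h=(1-\chi(r))k_2$. By \eqref{eq:approx} and dominated convergence, the quotient in the lemma, divided by $\eps^4$, tends to
\begin{align*}
\frac1{4\pi^2}\int\la\Delta_Lh-\mathcal L_We_1,\mathbf o\ra\,\dvol_{e_1},\qquad W=\operatorname{div}h-\tfrac12\nabla\operatorname{tr}h=O(r^{-3}).
\end{align*}
The Lie derivative contributes nothing, because $\mathbf o$ is divergence-free. Since $k_2$ has degree $2$ and $\mathbf o\sim4T$ has degree $-4$, Green's formula gives
\begin{align*}
\frac1{4\pi^2}\cdot(2+4)\int_{\mathbb S^3/\pm1}\la k_2,4T\ra\ =\ 6\fint_{\mathbb S^3}\la k_2,T\ra\ =\ -6\fint_{\mathbb S^3}\big(k_2(x,x)+k_2(J_+x,J_+x)\big).
\end{align*}
A harmonic quadratic form $\phi$ satisfies $\fint_{\mathbb S^3}\phi\,x_ax_b=\frac1{24}\partial_a\partial_b\phi$. As $k$ is divergence-free, the last expression equals $-\frac14(J_+\partial)_a(J_+\partial)_bk_{ab}(0)$. Moreover,
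\begin{align*}
(J_+\partial)_a(J_+\partial)_b(D_{J_\pm}\phi)_{ab}\ =\ (\Delta_z\pm\Delta_w)^2\phi.
\end{align*}
Since $\Gamma$ and $\Gamma-r^{-2}$ have constant Laplacian, only the term $D_{J_-}\Gamma(\cdot-\mathbf c)$ contributes. The limit is
\begin{align*}
\tfrac1{32}(\Delta_z-\Delta_w)^2\Gamma(\mathbf c)\ =\ -\tfrac18\Delta_z\Delta_w\Gamma(\mathbf c)\ =\ -\kappa,
\end{align*}
where the last step uses $\Delta p_t=\partial_tp_t$.
\end{proof}

\begin{lemma}\label{lem:gap}
For small $\eps$, every $G$-invariant $h$ with $\pi_\eps h=0$ satisfies $-\la\Delta_Lh,h\ra\ge c\|h\|^2$.
\end{lemma}

\begin{proof}
We first recall the situation on $e_1$, following \cite{Biquard13}. There, $\Delta_L$ acts on the trace as the scalar Laplacian. On trace-free tensors it acts as the Hodge Laplacian on three copies of the anti-self-dual forms, one for each parallel K\"ahler form. Its quadratic form is therefore non-negative on tensors $\hat h$ with $\nabla\hat h,\ \hat h/(1+r)\in L^2$.

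If the quadratic form vanishes at $\hat h$, then $\hat h$ is trace-free and its three components are closed, harmonic and decaying. Each component is then $r^{-2}A+O(r^{-3})$ for a constant form $A$, and closedness forces $A=0$. So each is a multiple of the $L^2$ harmonic form, which is unique up to scale. The map $(z,w)\mapsto(iz,w)$ fixes this form and one K\"ahler form, and rotates the other two by a right angle. Hence an invariant $\hat h$ of this kind is a multiple of $\mathbf o$.

If the lemma fails, there are $\eps\to0$ and invariant tensors $h$ with
\begin{align*}
\pi_\eps h=0,\qquad\|h\|^2+\|\nabla h\|^2=1,\qquad-\la\Delta_Lh,h\ra\le o(1).
\end{align*}
Hardy's inequality gives $\|h/\rho\|\le C$. By \eqref{eq:approx}, the region $\{\rho\ge R\eps\}$ contributes at most $CR^{-4}$ to the curvature term in $\la\Delta_Lh,h\ra$, and at most $CR^{-1}$ to $\eps^{-3}\la h,\mathbf o_\eps\ra$.

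Near a singular point, regard $\eps^{-1}h$ as a tensor on $(M,\eps^{-2}\gamma_\eps)$. It sub-converges, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$, to an invariant tensor $\hat h$ on $e_1$ in the class above. By the two tail estimates, the quadratic form is non-positive at $\hat h$, and $\hat h\perp\mathbf o$. Hence $\hat h=0$, and the curvature term tends to zero.

It follows that $\|\nabla h\|\to0$ and $\|h\|\to1$. By Hardy's inequality, no $L^2$ mass concentrates at the singular points. So $h$ sub-converges to a non-zero invariant parallel tensor on $\mathcal O$, that is, to a non-zero multiple of $g_0$. This contradicts $h\perp\gamma_\eps$.
\end{proof}

\subsection{The iteration}
Put $\|h\|_*^2=\sum_{j=0}^5\eps^{2j}\|\nabla^jh\|^2$. The metrics $\eps^{-2}\gamma_\eps$ have uniformly bounded geometry, and $\eps^{-2}\|\cdot\|_*$ is the $H^5$ norm at that scale. Therefore
\begin{align}\label{eq:sobolev}
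|h|+\eps|\nabla h|+\eps^2|\nabla^2h|\ \le\ C\eps^{-2}\|h\|_*.
\end{align}
By \eqref{eq:approx}, $\|\Rc_{\gamma_\eps}\|_*\le C\eps^6$. For a constant $A$ to be chosen, call $(\eps,h)$ a \emph{good pair} if $h$ is smooth and $G$-invariant, and
\begin{align*}
\|h\|\le A\eps^6,\qquad\|\pi_\eps h\|\le\eps^7,\qquad\|h\|_*\le\eps^{23/4}.
\end{align*}

\begin{proposition}\label{prop:step}
There are $A,\eps_0>0$ such that the following holds for every good pair $(\eps,h)$ with $\eps\le\eps_0$. The Ricci flow starting at $\gamma_\eps+h$ exists on $[0,1]$, and its slices are isometric to $\gamma_\eps+h(t)$ with $\|h(t)\|_*\le\eps^{11/2}$. Its slice at time $1$ is isometric to $e^b(\gamma_{\eps'}+h')$, where $(\eps',h')$ is a good pair and
\begin{align*}
\ln(\eps'/\eps)=-(\kappa+o(1))\eps^4,\qquad|b|\le C\eps^6.
\end{align*}
\end{proposition}

\begin{proof}
The Ricci--DeTurck flow with background $\gamma_\eps$ preserves $G$-invariance. It reads
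\begin{align*}
\partial_th\ =\ \Delta_Lh-2\Rc_{\gamma_\eps}+\mathcal Q,\qquad\mathcal Q=h*\nabla^2h+\nabla h*\nabla h+\Rm*h*h,
\end{align*}
with coefficients depending smoothly on $h$. We work on the maximal subinterval of $[0,1]$ on which $\|h\|_*\le\eps^{11/2}$. There, by \eqref{eq:sobolev},
\begin{align*}
\|\mathcal Q\|\ \le\ C\eps^{-4}\|h\|_*^2\ \le\ C\eps^7.
\end{align*}
Let $h^\perp=h-\pi_\eps h$. By \eqref{eq:projection} and Lemma \ref{lem:gap},
\begin{align}\label{eq:ode}
\big\|\partial_t\pi_\eps h+2\pi_\eps\Rc_{\gamma_\eps}\big\|\le C\eps^7,\qquad\tfrac{\dd}{\dd t}\|h^\perp\|\le-c\|h^\perp\|+C\eps^6,
\end{align}
with constants independent of $A$. In particular, $\|h(t)\|\le(A+C)\eps^6$.

At scale $\eps$, the tensor $h$ is small in $H^5$. Since $H^4$ is an algebra in dimension four, at that scale the $H^4$ norm of $\mathcal Q$ is at most a constant times the product of the $H^5$ and $H^6$ norms of $h$. So this term is absorbed in the usual energy estimate. Interpolating the lower order terms and scaling back, we obtain
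\begin{align*}
\eps^2\tfrac{\dd}{\dd t}\|h\|_*^2\ \le\ -\|h\|_*^2+C\|h\|^2+C\eps^4\|\Rc_{\gamma_\eps}\|_*^2.
\end{align*}
Hence
\begin{align*}
\|h(t)\|_*\ \le\ e^{-t/(2\eps^2)}\eps^{23/4}+C(A)\eps^6\ <\ \eps^{11/2}
\end{align*}
for small $\eps$. By \eqref{eq:sobolev} the curvature stays bounded, so the solution reaches $t=1$. At that time $\|h(1)\|_*\le C(A)\eps^6$. By \eqref{eq:ode}, if $A$ is chosen large, then
\begin{align*}
\|h^\perp(1)\|\ \le\ (e^{-c}A+C)\eps^6\ \le\ (A-1)\eps^6.
\end{align*}

Write $\pi_\eps h(1)=a\,\mathbf o_\eps+b\gamma_\eps$. By \eqref{eq:ode} and Lemma \ref{lem:obstruction}, $|b|\le C\eps^6$ and $a=-(\kappa+o(1))\eps^4$. Define
\begin{align*}
\eps'=e^a\eps,\qquad h'=e^{-b}(\gamma_\eps+h(1))-\gamma_{\eps'}.
\end{align*}
By \eqref{eq:approx}, the first two derivatives of $\gamma_\eps$ with respect to $\ln\eps$ have $\|\cdot\|_*$ norm at most $C\eps^2$. Taylor's formula gives $\|h'-h^\perp(1)\|_*\le C(A)\eps^{10}$. The norms associated with $\eps$ and $\eps'$ differ by factors $1+O(\eps^4)$, and $\|\pi_{\eps'}-\pi_\eps\|\le C\eps^4$. Therefore
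\begin{align*}
\|h'\|\le A\eps'^6,\qquad\|\pi_{\eps'}h'\|\le C(A)\eps^{10},\qquad\|h'\|_*\le C(A)\eps^6.
\end{align*}
So $(\eps',h')$ is a good pair if $\eps_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Start the Ricci flow at $\gamma_{\eps_0}$, and apply Proposition \ref{prop:step} repeatedly, beginning with the good pair $(\eps_0,0)$. We obtain times $t_n$ at which the flow is isometric to $\lambda_n(\gamma_{\eps_n}+h_n)$, where
\begin{align*}
t_{n+1}-t_n=\lambda_n,\qquad|\ln(\lambda_{n+1}/\lambda_n)|\le C\eps_n^6,\qquad\ln(\eps_{n+1}/\eps_n)=-(\kappa+o(1))\eps_n^4.
\end{align*}
Thus $\eps_n$ decreases to $0$ and $\eps_n^{-4}=(4\kappa+o(1))n$. Consequently $\sum\eps_n^6<\infty$, so $\lambda_n\to\lambda_\infty>0$ and $t_n=(\lambda_\infty+o(1))n$. In particular, the flow is immortal.

For $t\in[t_n,t_{n+1}]$, the metric $\lambda_n^{-1}g(t)$ is isometric to $\gamma_{\eps_n}+h$ with $\|h\|_*\le\eps_n^{11/2}$. By \eqref{eq:sobolev}, $|h|\le C\eps_n^{7/2}$, and the curvature tensor differs from that of $\gamma_{\eps_n}$ by at most $C\eps_n^{3/2}$. Finally, as $\eps\to0$, we have $(M,\gamma_\eps)\to\mathcal O$ in the Gromov--Hausdorff topology, $\sup|\Rc_{\gamma_\eps}|\to0$, and $\eps^2\sup|\Rm_{\gamma_\eps}|\to\sup|\Rm_{e_1}|$. The theorem follows, with limit $(\mathcal O,\lambda_\infty g_0)$.
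\end{proof}

\section{Connections with known results}

Under the hypotheses of \cite[Theorem 1.1]{Huang19}, the limit orbifold is always a smooth manifold of full dimension. Once the curvature bound is dropped, Theorems \ref{thm:main1} and \ref{thm:main2} show that in dimension four the limits are still orbifolds, and that they can be singular. In this respect late time slices of bounded diameter behave like non-collapsed sequences of Ricci flat four-manifolds.

Three questions remain open here. First, we have shown that the volume of the limit in Theorem \ref{thm:main1} is independent of the sequence, but not that the limit itself is. Second, measured convergence does not see long regions of negligible volume. We have excluded them only under an integral bound on the scalar curvature, or in dimension four outside a sparse set of times. Third, for $m\ge5$ we do not know whether a limit in Theorem \ref{thm:main1} can fail to be an orbifold. Our results also do not address diameters comparable to $t^{\frac12}$, the setting of \cite[Theorem 1.3]{Huang19}.

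\begin{thebibliography}{99}

\bibitem{AGS13} Luigi Ambrosio, Nicola Gigli and Giuseppe Savar\'e, Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces. \emph{Rev. Mat. Iberoam.} 29 (2013), 969--996.

\bibitem{AGS15} Luigi Ambrosio, Nicola Gigli and Giuseppe Savar\'e, Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds. \emph{Ann. Probab.} 43 (2015), 339--404.

\bibitem{Bamler18} Richard H. Bamler, Long-time behavior of 3-dimensional Ricci flow: introduction. \emph{Geom. Topol.} 22 (2018), 757--774.

\bibitem{Bam20a} Richard H. Bamler, Entropy and heat kernel bounds on a Ricci flow background. \emph{Preprint}, arXiv:2008.07093.

\bibitem{Bam23} Richard H. Bamler, Compactness theory of the space of super Ricci flows. \emph{Invent. Math.} 233 (2023), 1121--1277. arXiv:2008.09298.

\bibitem{Bam20c} Richard H. Bamler, Structure theory of non-collapsed limits of Ricci flows. \emph{Preprint}, arXiv:2009.03243.

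\bibitem{Biquard13} Olivier Biquard, D\'esingularisation de m\'etriques d'Einstein. I. \emph{Invent. Math.} 192 (2013), 197--252.

\bibitem{BL18} Christoph B\"ohm and Ramiro A. Lafuente, Immortal homogeneous Ricci flows. \emph{Invent. Math.} 212 (2018), 461--529.

\bibitem{BK17} Simon Brendle and Nikolaos Kapouleas, Gluing Eguchi--Hanson metrics and a question of Page. \emph{Comm. Pure Appl. Math.} 70 (2017), 1366--1401. arXiv:1405.0056.

\bibitem{CMZ23} Pak-Yeung Chan, Zilu Ma and Yongjia Zhang, A local Sobolev inequality on Ricci flows. \emph{J. Funct. Anal.} 285 (2023).

\bibitem{DO24} Alix Deruelle and Tristan Ozuch, Orbifold singularity formation along ancient and immortal Ricci flows. \emph{Preprint}, arXiv:2410.16075.

\bibitem{EKS15} Matthias Erbar, Kazumasa Kuwada and Karl-Theodor Sturm, On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces. \emph{Invent. Math.} 201 (2015), 993--1071.

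\bibitem{FIN05} Michael Feldman, Tom Ilmanen and Lei Ni, Entropy and reduced distance for Ricci expanders. \emph{J. Geom. Anal.} 15 (2005), 49--62.

\bibitem{GMS15} Nicola Gigli, Andrea Mondino and Giuseppe Savar\'e, Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows. \emph{Proc. Lond. Math. Soc.} 111 (2015), 1071--1129.

\bibitem{GPW09} Andreas Greven, Peter Pfaffelhuber and Anita Winter, Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees). \emph{Probab. Theory Related Fields} 145 (2009), 285--322.

\bibitem{Hamilton95} Richard Hamilton, A compactness property for solutions of the Ricci flow. \emph{Amer. J. Math.} 117 (1995), 545--572.

\bibitem{Hilaire12} Christian Hilaire, The long-time behavior of the Ricci tensor under the Ricci flow. \emph{Preprint}, arXiv:1204.6733.

\bibitem{Huang19} Shaosai Huang, On the long-time behavior of immortal Ricci flows. \emph{Preprint}, arXiv:1908.05410.

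\bibitem{LTZ26} Man-Chun Lee, Valentino Tosatti and Junsheng Zhang, Gromov--Hausdorff limits of immortal K\"ahler--Ricci flows. \emph{Preprint}, arXiv:2602.19913.

\bibitem{Lott10} John Lott, Dimensional reduction and the long-time behavior of Ricci flow. \emph{Comment. Math. Helv.} 85 (2010), 485--534.

\bibitem{Lott25} John Lott, Long-time behavior of Ricci flow on some complex surfaces. \emph{Preprint}, arXiv:2501.12759.

\bibitem{Lott26} John Lott, Under Ricci flow, a 3-torus goes flat. \emph{Preprint}, arXiv:2608.30027.

\bibitem{Perelman} Grisha Perelman, The entropy formula for the Ricci flow and its geometric applications. \emph{Preprint}, arXiv:math/0211159.

\bibitem{Topping05} Peter Topping, Diameter control under Ricci flow. \emph{Comm. Anal. Geom.} 13 (2005), 1039--1055.

\bibitem{Wang97} Feng-Yu Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. \emph{Probab. Theory Related Fields} 109 (1997), 417--424.

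\bibitem{Wang10} Feng-Yu Wang, Harnack inequalities on manifolds with boundary and applications. \emph{J. Math. Pures Appl.} 94 (2010), 304--321.

\end{thebibliography}
\end{document}
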